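\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\title{Inverse spectra of connections with compact structure group on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A connection on a finite graph, with values in a compact matrix group $K$,
is observed through its Laplacian spectra at all positive edge weights.
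For every connected irreducible $K$, we classify the graphs on which these
spectra determine every gauge class. Four families occur. One was found by
Cheng for $SU(2)$. The largest occurs only for $SO(3)$ and contains every
simple three-connected graph. For $SU(r)$ and $U(r)$ with $r\ge3$, we also
classify the graphs on which a generic connection is determined up to gauge
and complex conjugation.
\end{abstract}
\maketitle

\section{Introduction}
Fix a compact group $K\subset U(r)$ and a finite connected labelled simple
graph $G$, of cycle rank $\beta=|E(G)|-|V(G)|+1$. A $K$-connection $U$ gives
each directed edge $e\colon x\to y$ a transport $U_e=U_{yx}\in K$, and gives
the reverse edge its inverse. Positive edge weights $w$ define the Laplacian
\[
 (L_w(U)f)(x)=\sum_{y:\,xy\in E(G)}w_{xy}\bigl(f(x)-U_{xy}f(y)\bigr)
\]
on $\C^r$-valued functions. We write $U\approx V$ if $L_w(U)$ and $L_w(V)$
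have the same spectrum for every $w>0$. We write $U\sim V$ if the connections
are gauge equivalent, that is, if $V_{yx}=k_yU_{yx}k_x^{-1}$ for some elements
$k_x\in K$. The second relation implies the first. The graph is
\emph{$K$-rigid} when the converse holds for all pairs of connections.

Cheng \cite[Theorem 1.1]{Cheng} classified the $SU(2)$-rigid graphs. That
proof begins by reducing the spectra to traces of simple cycles, through the
quaternionic determinant expansion in \cite{Kenyon}. The reduction is special
to $SU(2)$. It is not available for the orthogonal connections used in vector
diffusion maps \cite{SingerWu}, or for $SU(r)$ with $r\ge3$. In the latter
case Cheng observed that complex conjugation is an ambiguity, computed the
generic fiber on one cycle, and left open the question of rigidity modulo
complex conjugation. We treat both the change of group and this question.

Two vertices joined by several paths show one way in which information is
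lost. If the paths have transports $P_i$, the spectra see only the singular
values of the real linear combinations $\sum w_iP_i$. These do not change
when every $P_i$ is inverted. For three paths, a gauge undoes the inversion
in $SU(2)$ and in $SO(3)$, but in general not in $SU(3)$.

\subsection{Recovery at every connection}
The \emph{reduced graph} $G^\circ$ is obtained by repeatedly deleting vertices
of degree one and suppressing vertices of degree two. It is a point if
$\beta=0$ and a single loop if $\beta=1$. Otherwise it has minimum degree at
least three, and may have loops and parallel edges. A \emph{dipole} is a
loopless connected graph on two vertices. Connectivity always means vertex
connectivity.

Put $S(A)=A+A^*$. Rigidity of a single cycle is equivalent to the following
property of the group:
\begin{equation}\label{eq:C}
 \text{the eigenvalues of $S(A)$ determine the $K$-conjugacy class of each
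 $A\in K$.}
\end{equation}
Among the classical groups, it holds for $Sp(m)$, $SO(2m+1)$ and $O(r)$. It
fails for $U(r)$, for $SO(2m)$, and for $SU(r)$ with $r\ge3$.

\begin{theorem}\label{thm:main}
Let $K\subset U(r)$ be a nontrivial compact connected group acting irreducibly
on $\C^r$, taken up to conjugacy in $U(r)$.
\begin{enumerate}
\item If \eqref{eq:C} fails, then $G$ is $K$-rigid if and only if $\beta=0$.
\item If \eqref{eq:C} holds and $K$ is neither $SU(2)\subset U(2)$ nor
$SO(3)\subset U(3)$, then $G$ is $K$-rigid if and only if $\beta\le1$.
\item $G$ is $SU(2)$-rigid if and only if $\beta\le1$, or $G^\circ$ is a
dipole with three edges, or $G^\circ$ is a simple three-connected cubic graph.
\item $G$ is $SO(3)$-rigid if and only if $\beta\le1$, or $G^\circ$ is a
dipole with three edges, or $G^\circ$ is a simple three-connected graph.
\end{enumerate}
\end{theorem}

Part (3) is Cheng's theorem, expressed in terms of $G^\circ$. We quote it and
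prove the other parts. Most of the work is in (4), where the restriction on
degrees disappears. For example, complete graphs on five or more vertices are
$SO(3)$-rigid but not $SU(2)$-rigid. The full orthogonal groups are covered by
the same arguments.

\begin{corollary}\label{cor:orth}
For $r=2,3$, the $O(r)$-rigid graphs are those of Theorem~\ref{thm:main}(4).
For $r\ge4$, they are the graphs with $\beta\le1$.
\end{corollary}

In place of cycle traces we use edge contraction, under which equality of
spectra persists. For $SO(3)$, contracting a spanning tree leads to the
principal minors of a real symmetric matrix. The difficulty in the induction
is that contraction creates parallel edges, and these do destroy rigidity. We
identify the one kind of ambiguity they can cause and show that it does not
survive when the contracted edge is restored. Quaternion Gram matrices, and
the comparison of two edge deletions through centralizers, are ideas that we
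take from \cite{Cheng}.

\subsection{Generic recovery in higher rank}
The \emph{fiber} of $U$ is the set of gauge classes of all $V$ with
$V\approx U$. It always contains the classes of $U$ and of its entrywise
conjugate $\overline U$. A property of $U$ is \emph{generic} if it holds on an
open dense set of full Haar measure. No genericity is assumed of $V$.

\begin{theorem}\label{thm:generic}
Let $K=SU(r)$ or $U(r)$ with $r\ge3$, and let $\beta\ge2$. The generic fiber
consists only of the classes of $U$ and $\overline U$ if and only if $G^\circ$
has no loop and is not a dipole.

Suppose moreover that $\beta\ge3$ and $(r,\beta)\ne(3,3)$, and let $G^\circ$
have $c$ loops. If $G^\circ$ is a dipole, the generic fiber has exactly four
classes. Otherwise it has exactly $2^{c+1}$ classes for $SU(r)$ and
$2^{rc+1}$ classes for $U(r)$.
\end{theorem}

In particular, cut vertices and bridges are compatible with generic recovery.
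For $SU(2)$, two blocks containing cycles already give a continuum of generic
solutions \cite{Cheng}. Loops and dipoles are also the exceptional cases in
the Kurasov--Sarnak irreducibility theorem for secular polynomials of metric
graphs \cite{Kurasov}, which we do not use.

The proof uses the fact that a general tuple of at least four complex
matrices is determined by its joint characteristic polynomial, up to
similarity and transposition (Proposition~\ref{prop:pencil}). Reichstein and
Vistoli \cite{RV} proved finiteness for three or more matrices and uniqueness
for $r^2-1$ or more, and asked whether four suffice. We deduce that they do
from their finiteness theorem.

\section{Spectral data and graph minors}
From now on, auxiliary graphs may have loops and parallel edges. Direct each
edge once, let $E_{xy}$ be the matrix units indexed by vertices, and define
\[
 F_U(t,w)=\det\Bigl(\diag(t_x)\otimes I-\sum_{e\colon x\to y}
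 w_e\,(E_{yx}\otimes U_e+E_{xy}\otimes U_e^*)\Bigr).
\]
A loop contributes $-w_eS(U_e)$ to its diagonal block.

\begin{proposition}\label{prop:F}
On a simple graph, $U\approx V$ if and only if $F_U=F_V$ as polynomials.
\end{proposition}
\begin{proof}
If $d_x$ is the weighted degree, then $\det(zI+L_w(U))=F_U((z+d_x),w)$. This
gives one implication. For $t>0$, scaling rows and columns gives
\[
 F_U(t,w)=F_U(\mathbf1,\widetilde w)\prod_xt_x^r,\qquad
 \widetilde w_{xy}=w_{xy}/\sqrt{t_xt_y}.
\]
Take $t_x=1+d_x$. The map $w\mapsto\widetilde w$ has identity derivative at
zero, so the image of the positive orthant has interior. The spectra therefore
determine the polynomial $F_U(\mathbf1,\cdot)$, and hence $F_U$.
\end{proof}

On a multigraph we take $F_U=F_V$ as the definition of $U\approx V$. Before
contracting a nonloop edge $e$, we gauge each connection to be $I$ on $e$.

\begin{lemma}\label{lem:minor}
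If $U\approx V$ on $G$, then $U\approx V$ on every connected subgraph and on
every contraction $G/e$. If an end of $e$ has degree at most two, then
$U\approx V$ on $G/e$ implies $U\approx V$ on $G$. In all cases, $U\sim V$ on
$G$ if and only if $U\sim V$ on $G/e$.
\end{lemma}
\begin{proof}
For a subgraph, set the other weights to zero. For $e=xy$, put $w_e=s$ and add
$s$ to $t_x$ and $t_y$. The Hermitian form of the matrix becomes
$q(f)+s|f(y)-f(x)|^2$, with $q$ independent of $s$. The coefficient of $s^r$
in its determinant is the determinant of $q$ on the subspace $f(x)=f(y)$. This
is the polynomial $F$ of $G/e$, with $t_x+t_y$ at the new vertex.

If $x$ has degree at most two, the Schur complement that eliminates $x$ gives
$F_U(t,w)=t_x^rF_{U/e}(t',w')$, with $t',w'$ independent of $U$. Finally, a
gauge between two connections that equal $I$ on $e$ has $k_x=k_y$.
\end{proof}

Thus $G$ and $G^\circ$ have the same fibers. In a \emph{tree gauge}, the edges
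of a spanning tree carry $I$, and the other edges are called chords. Two
connections in the same tree gauge are equivalent exactly when their chord
tuples are simultaneously conjugate.

\subsection{Graphs on one or two vertices}
For square matrices $X_i$ of equal size, put
\[
 \chi(X_1,\ldots,X_k)=\det\Bigl(tI-\sum_iw_iX_i\Bigr).
\]
This polynomial determines every $\tr X_i$ and $\tr X_iX_j$. Contracting a
spanning tree shows that the spectra determine
\begin{equation}\label{eq:bouquet}
 \chi\bigl(S(U_{e_1}),\ldots,S(U_{e_\beta})\bigr),
 \qquad e_1,\ldots,e_\beta\text{ the chords}.
\end{equation}
On a dipole with transports $P_i$ from the first vertex to the second,
\begin{equation}\label{eq:dipole}
 F_U=\det(t_1t_2I-M^*M),\qquad M=\sum_iw_iP_i.
\end{equation}
Inverting all the $P_i$ replaces $M$ by $M^*$ and preserves $F_U$. For the
three transports $I,A,B$,
\[
 M^*M=|w|^2I+w_0w_1S(A)+w_0w_2S(B)+w_1w_2S(A^{-1}B),
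\]
and the three products $w_iw_j$ fill an open set. Consequently
\begin{equation}\label{eq:invert}
 \chi\bigl(S(A),S(B),S(A^{-1}B)\bigr)=\chi\bigl(S(A),S(B),S(AB^{-1})\bigr).
\end{equation}
If a loop with transport $C$ is added at the first vertex, the same
calculation shows that $F_U$ determines
\begin{equation}\label{eq:thetaloop}
 \chi\bigl(S(A),S(B),S(A^{-1}B),S(C)\bigr).
\end{equation}

\section{Proof of the all-connection classification}
Until Section~\ref{sec:exclude}, the group is $SO(3)$. We use three elementary
facts. A rotation of order greater than two, possibly infinite, preserves only
one line, and its centralizer consists of the rotations about that line. The
centralizer of a half-turn consists of the rotations preserving its axis. A
rotation reversing a unit vector $n$ is a half-turn about a line in $n^\perp$.

\subsection{Two small graphs}
Represent rotations by unit quaternions up to sign, with $ij=k$. The rotation
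$A$ represented by a quaternion with real part $a$ and imaginary part $u$
satisfies
\[
 S(A)=(4a^2-2)I+4uu^T,\qquad \tr S(A)=8a^2-2.
\]
Hence \eqref{eq:bouquet} determines each $a_e^2$, and then
$\det(tI-\sum w_eu_eu_e^T)$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:minors}
 \text{the spectra determine all principal minors of }
 (u_e\cdot u_f)_{e,f\text{ chords}}.
\end{equation}
We also need a theorem of Engel and Schneider \cite{ES}: real symmetric
matrices with equal corresponding principal minors are conjugate by a diagonal
matrix of signs.

\begin{lemma}\label{lem:gram}
Let $U\approx V$ on a dipole. Their transports can be represented by tuples of
unit quaternions $(p_i)$ and $(p_i')$ with the same Gram matrix. If
$U\not\sim V$, both tuples span $\R^4$, and the isometry $p_i\mapsto p_i'$
reverses orientation. In particular, the dipole with three edges is rigid.
\end{lemma}
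\begin{proof}
Put $u_{ij}=\operatorname{Im}(\overline p_ip_j)$. Contracting edge $i$ leaves
the loops $\overline p_ip_j$. Multiplication by $\overline p_i$ is an isometry
taking $p_i$ to $1$. Thus the Gram determinant of $(u_{ij})_{j\in J}$ equals
that of $(p_j)_{j\in J\cup\{i\}}$ whenever $i\notin J$. By \eqref{eq:minors},
the two quaternion Gram matrices have the same principal minors, so they agree
after sign changes. The gauges $p_i\mapsto k_2p_ik_1^{-1}$ realize all of
$SO(4)$, and an isometry between proper subspaces extends to an element of
$SO(4)$.
\end{proof}

Let $\Delta$ be the triangle on $v,a,b$ in which $va$ and $vb$ are doubled.

\begin{lemma}\label{lem:delta}
Suppose that $U\approx V$ and $U\not\sim V$ on $\Delta$. Then the
$U$-holonomies at $v$ of the two cycles of length two have order greater than
two and a common axis. The holonomy of every cycle of length three reverses
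this axis.
\end{lemma}
\begin{proof}
Gauge $ab$ to $I$. Let $p_1,p_2$ be the transports from $v$ to $a$, and
$p_3,p_4$ those from $v$ to $b$. By Lemma~\ref{lem:gram} applied to
$\Delta/ab$, we may take $(p_i)$ and $(p_i')$ to be oppositely oriented bases
with the same Gram matrix $(m_{ij})$. We use the identity
\begin{equation}\label{eq:wedge}
 u_{ij}\cdot u_{kl}=m_{ik}m_{jl}-m_{il}m_{jk}-\det(p_i,p_j,p_k,p_l),
\end{equation}
which is multilinear and is checked on the standard quaternion basis.

Write $\{i,i'\}=\{1,2\}$ and $\{j,j'\}=\{3,4\}$. Contracting edges $i$ and $j$
leaves three loops with imaginary parts $\pm u_{12},\pm u_{ij},\pm u_{34}$. By
\eqref{eq:wedge}, the Gram matrices of $(u_{12},u_{ij},u_{34})$ for $U$ and $V$
differ only in
\[
 u_{12}\cdot u_{34}=\alpha\mp\det(p_1,p_2,p_3,p_4),\qquad
 \alpha=m_{13}m_{24}-m_{14}m_{23}.
\]
By \eqref{eq:minors}, the minors of order two give $\alpha=0$. Those of order
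three then give $(u_{12}\cdot u_{ij})(u_{ij}\cdot u_{34})=0$. Since $\alpha=0$,
we can write $m_{ij}=x_iy_j$ for $i\le2<j$, and this equation becomes
\[
 x_i(x_{i'}-m_{12}x_i)\cdot y_j(y_{j'}-m_{34}y_j)=0
 \qquad(i=1,2,\ j=3,4).
\]
By symmetry, assume that the first factor vanishes for both $i$. As
$m_{12}^2<1$, we get $x_1x_2=0$. If exactly one $x_i$ is nonzero, then
$m_{12}=0$ and $p_{i'}$ is orthogonal to the other three vectors.

No $p_l$ can be orthogonal to the other three. Indeed, changing the sign of
$p_l'$ would then preserve the Gram matrix and restore the orientation, giving
$U\sim V$. It follows that $x_1=x_2=0$ and $m_{12}m_{34}\ne0$. Normalize
$p_1=1$. Then $p_2$ lies in the span of $1$ and a unit imaginary $n$, while
$p_3,p_4$ are imaginary and perpendicular to $n$. Thus $\overline p_1p_2$ and
$\overline p_3p_4$ are rotations about $n$. They have order greater than two,
because their real parts $m_{12},m_{34}$ are not $0$ or $\pm1$. Each
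$\overline p_ip_j$ with $i\le2<j$ is imaginary and perpendicular to $n$, so it
reverses $n$.
\end{proof}

\subsection{Adding a parallel edge}
Let $H$ be a loopless graph whose underlying simple graph is three-connected,
and let $U\approx V$ on $H$. Suppose that two vertices $a,b$ are joined by
exactly two edges $f,g$. Call this pair \emph{critical} if $U\not\sim V$ on
$H$, while $U\sim V$ on each of $H-f$ and $H-g$.

\begin{proposition}\label{prop:critical}
If $\{f,g\}$ is critical, there are a gauge for $U$ and a unit vector $n$ with
the following properties. Every transport in $H-f-g$ fixes $n$, some cycle of
$H-f-g$ has holonomy of order greater than two, and $U_fn=U_gn=-n$.
\end{proposition}
\begin{proof}
Put $R=H-f-g$. The graphs $R$, $R-a$ and $R-b$ are two-connected, and $R-a-b$
is connected. Extend a spanning tree of $R-a-b$ to a spanning tree $T$ of $R$
with $a,b$ as leaves. Gauge so that $U=I$ on $T$ and $U=V$ on $H-g$. Let
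$\Gamma$ be the group generated by the transports on the chords of $T$ in $R$.
Direct $f,g$ from $a$ to $b$ and put $A=U_f$, $B=U_g$. Equivalence on $H-f$
gives $V_g=hBh^{-1}$ for some $h$ centralizing $\Gamma$.

For a connected $N\subset R$ containing $a$ and $b$, let $Z(N)$ be the group of
gauges on $N$ that fix $U|_N$. Evaluation at a vertex identifies it with the
centralizer of the holonomy group of $N$. We have $U\sim V$ on $N+f+g$ exactly
when some $k\in Z(N)$ satisfies
\begin{equation}\label{eq:k}
 k_bAk_a^{-1}=A,\qquad k_bBk_a^{-1}=hBh^{-1}.
\end{equation}
By hypothesis, no constant gauge centralizing $\Gamma$ satisfies \eqref{eq:k}.
Trying $k=I$ and $k=h$ shows that $h$ commutes with neither $A$ nor $B$.

A \emph{linked cycle} consists of a cycle that does not contain both $a$ and
$b$, together with two disjoint paths from it to $a$ and $b$. The paths meet
the cycle only at their ends, and one may be trivial. By Menger's theorem,
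every cycle of $R$ missing $a$ or $b$ can be linked. This applies to all
fundamental cycles of $T$. If $N$ is a linked cycle, then $N+f+g$ contracts to
$\Delta$, with the cycle and $\{f,g\}$ becoming the doubled edges.

\emph{Case 1: $\Gamma$ fixes a unit vector $n$.}
If $\Gamma$ is trivial, apply Lemma~\ref{lem:gram} to $f$, $g$ and an $a$--$b$
path in $R$. This gives a constant solution of \eqref{eq:k}, which is
impossible. So we may choose a chord with nontrivial transport, of order
greater than two if there is such a chord. This transport has the same
centralizer as $\Gamma$. Link its fundamental cycle to obtain $N$. Then $Z(N)$
consists of constant gauges centralizing $\Gamma$, so $U\not\sim V$ on $N+f+g$.
By Lemma~\ref{lem:delta}, the chord has order greater than two, and $A,B$
reverse $n$. This is the required conclusion.

\emph{Case 2: $\Gamma$ fixes no unit vector.}
We derive a contradiction. The group $\Gamma$ preserves the axis $\R n$ of $h$,
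and some element of $\Gamma$ reverses $n$. That element conjugates $h$ to
$h^{-1}$, so $h$ is a half-turn. Call an edge, path or cycle of $R$ \emph{odd}
if its transport reverses $n$, and \emph{even} otherwise.

Neither $A$ nor $B$ preserves $\R n$. For $X\in\{A,B\}$ there is therefore a
unique line $\lambda_X\subset n^\perp$ with $X\lambda_X\subset n^\perp$. Put
$\nu_X=(\lambda_X,X\lambda_X)$.

Let $N$ be a linked cycle. If $U\not\sim V$ on $N+f+g$, then
Lemma~\ref{lem:delta} would make $A$ preserve $\R n$. Hence \eqref{eq:k} has a
solution $k\in Z(N)$, and $k\ne I,h$. The gauge $k$ fixes $A$, so $A$ maps the
axis of $k_a$ to the axis of $k_b$. Likewise $hk$ fixes $B$, so $B$ maps the
axis of $hk_a$ to that of $hk_b$. This has two consequences.
\begin{enumerate}
\item[(a)] \emph{If the cycle is odd, its holonomy axes at $a$ and $b$,
transported along $N$, form the pair $\nu_A$ or $\nu_B$.} Indeed, these axes
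lie in $n^\perp$. They are preserved by $k$ and reversed by $h$, so one of $k$
and $hk$ is a nontrivial rotation about them.
\item[(b)] \emph{If the cycle is even with nontrivial holonomy, that holonomy
is $h$, and each line of $\nu_A$ is perpendicular to the corresponding line of
$\nu_B$.} Indeed, $k$ preserves $\R n$. It is not a rotation about $n$, since
$A$ does not preserve $\R n$. So $k$ and $hk$ are half-turns about
perpendicular lines in $n^\perp$. The holonomy commutes with $k$ and must
therefore be $h$.
\end{enumerate}
These arguments apply equally to linked cycles in the three-vertex graph
obtained from $R$ by contracting $T-a-b$ and deleting loops.

We claim that the transports $\rho,\tau$ on any two odd chords commute. Write
$\ell_\rho,\ell_\tau$ for their axes. Suppose first that the chord carrying
$\rho$ meets $a$ and the other meets $b$. In the three-vertex graph, the middle
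vertex is joined to $a$ by transports $I,\rho$ and to $b$ by transports
$I,\tau$. Applying (a) three times gives
\[
 (\ell_\rho,\ell_\rho),\ (\ell_\rho,\tau\ell_\rho),\ (\ell_\tau,\ell_\tau)
 \in\{\nu_A,\nu_B\}.
\]
If $\rho$ and $\tau$ did not commute, these three pairs would be distinct.

In the remaining case we may assume that both chords lie in $R-b$. Build $R-b$
from an odd cycle by adding ears. At each stage the ends of the new ear are
joined by old paths of both parities, by Menger's theorem. The new generator
of the fundamental group can thus be taken to be an even cycle, whose holonomy
is $I$ or $h$ by (b). The holonomy group of $R-b$ therefore lies in the abelian
group generated by $h$ and one odd element. This proves the claim.

By (b), every even chord carries $I$ or $h$. If $\rho$ is the transport on an
odd chord, it follows that $\Gamma\subset\{I,h,\rho,h\rho\}$. Since $\Gamma$
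fixes no unit vector, some chord carries $h$ or $h\rho$. Apply (a) to the
fundamental cycle of $\rho$, and (a) or (b) to that of this second chord. We
obtain
\[
 \{\nu_A,\nu_B\}=\{(\ell_\rho,\ell_\rho),(\ell_{h\rho},\ell_{h\rho})\}.
\]
Thus some $k\in\{\rho,h\rho\}$ commutes with $A$ while $hk$ commutes with $B$.
This $k$ centralizes $\Gamma$ and satisfies \eqref{eq:k}, a contradiction.
\end{proof}

\subsection{Restoring a contracted edge}
\begin{proposition}\label{prop:three}
Every simple three-connected graph is $SO(3)$-rigid.
\end{proposition}
\begin{proof}
Suppose that $U\approx V$ and $U\not\sim V$ on such a graph $G$, with as few
vertices as possible. If $G=K_4$, contracting an edge gives $\Delta$. By
Lemma~\ref{lem:delta}, the triangles containing that edge have holonomy of
order greater than two, and the other triangles have holonomy of order two.
Contracting the opposite edge gives a contradiction.

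So $G$ has at least five vertices. It then has an edge $e=xy$ such that the
underlying simple graph of $G/e$ is three-connected
\cite[Section 3.2]{Diestel}. This simple graph is rigid by minimality. Each
parallel class of $G/e$ has at most two edges.

\emph{Finding a critical pair.}
Consider the subgraphs $H\subset G/e$ that meet every parallel class and on
which $U\not\sim V$. We claim that each has a critical pair. Let $H$ be a
minimal exception. It is not simple, and none of its parallel pairs is
critical. Hence $U\not\sim V$ on $H-g_0$ for an edge $g_0$ of some parallel
pair. By minimality, $H-g_0$ has a critical pair $\{f_1,g_1\}$. This pair is
not critical in $H$, so we may assume that $U\not\sim V$ on $H-g_1$. Then
$H-g_1$ has a critical pair $\{f_2,g_2\}$, different from $\{f_1,g_1\}$.

Proposition~\ref{prop:critical} gives a $U$-invariant field of lines on
$H-g_0$, and another on $H-g_1$. They coincide, because the connected graph
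$H-g_0-f_1-g_1$ has a holonomy of order greater than two. Choose a cycle of
$H-g_0-g_1$ that contains $f_1$ and avoids $f_2,g_2$. Its holonomy reverses the
line according to the first critical pair, and fixes it pointwise according to
the second. This proves the claim.

\emph{Returning to $G$.}
We now have a critical pair in $G/e$. In $G$ it consists of edges
$f\colon x\to z$ and $g\colon z\to y$. Put $U$ in the gauge of
Proposition~\ref{prop:critical}, with $U_e=I$, and make $V=U$ on $G-g$. Let
$C\subset G-f-g$ be a cycle with holonomy of order greater than two. Any gauge
fixing $U$ on $G-f-g$ is a constant rotation about $n$. Equivalence on $G-f$
therefore shows that $V_g$ also reverses $n$. Thus $U_gU_f$ and $V_gV_f$ are
rotations about $n$, through angles $\theta\ne\theta'$ in $\R/2\pi\mathbb Z$.

Let $P$ be an $x$--$y$ path in $G-z$, with rotation angle $\phi_P$. By
\eqref{eq:bouquet} for the cycle $P+f+g$, we have
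$\cos(\theta-\phi_P)=\cos(\theta'-\phi_P)$, so $\theta+\theta'=2\phi_P$. Taking
$P=e$ gives $\theta'=-\theta$. Hence $\phi_P\in\{0,\pi\}$ for every $P$. As
$G-z$ is two-connected, each of its cycles is the difference of two such paths.
All closed walks in $G-z$ therefore have angle $0$ or $\pi$.

It follows that $C$ passes through $z$, along edges $zx'$ and $zy'$ other than
$f,g$. After naming $x',y'$ suitably, choose disjoint paths in $G-z$ from $x$
to $x'$ and from $y$ to $y'$. Let $D$ consist of these paths, the edge $e$, and
the four edges $f,g,zx',zy'$. Contracting the two paths gives $\Delta$. Both
cycles of length two reverse $n$, so their holonomies are half-turns. By
Lemma~\ref{lem:delta}, $U\sim V$ on $D$.

The cycle $D-f-g$ differs from $C$ by a closed walk in $G-z$. Its holonomy thus
has order greater than two, and it is the same for $U$ and $V$. A gauge from
$U$ to $V$ on $D$ must therefore be a rotation about $n$ at $x$. It cannot
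change the angle of the triangle $xzy$ from $\theta$ to $\theta'$. This is the
final contradiction.
\end{proof}

\subsection{Excluding the other graphs and groups}\label{sec:exclude}
The first obstruction conjugates a complex Hermitian matrix on one side of a
separation. It is related to the partial transposition that preserves
principal minors \cite{HL}.

\begin{lemma}\label{lem:twocut}
Let $H$ be the union of two edge-disjoint connected subgraphs $H_1,H_2$, each
containing a cycle, with exactly two common vertices $a,b$. Then $H$ is neither
$O(2)$-rigid nor $SO(3)$-rigid.
\end{lemma}
\begin{proof}
Identify $\R^2$ with $\C$. In each $H_j$, put the rotation $i$ on one edge of a
cycle and $1$ on all other edges. On $H_2$ only, apply the gauge
$\zeta\mapsto\overline\zeta$ at $b$. Gluing the two parts defines $U$. Define
$V$ in the same way, with $-i$ in place of $i$ on $H_2$.

Eliminate the vertices other than $a,b$. Before the gauge at $b$ is applied,
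$H_j$ contributes a complex Hermitian $2\times2$ Schur complement, with
off-diagonal entry $c_j$. Passing to $V$ conjugates $c_2$. It changes neither
$c_1$, nor the diagonal entries, nor the determinants of the eliminated blocks.
After gluing, the diagonal blocks are real scalars and the off-diagonal block
is the real linear map
\[
 \zeta\longmapsto c_1\zeta+\overline{c_2\zeta}.
\]
Its singular values are $\bigl||c_1|\pm|c_2|\bigr|$. As in \eqref{eq:dipole},
this gives $F_U=F_V$.

Suitable closed walks at $a$ have holonomies $(i,i)$ for $U$ and $(i,-i)$ for
$V$, so $U\not\sim V$. Both conclusions persist under the embedding
$A\mapsto A\oplus\det A$ of $O(2)$ in $SO(3)$.
\end{proof}

A block of $G$ is \emph{cyclic} if it contains a cycle.

\begin{lemma}\label{lem:obstruct}
Let $K\subset U(r)$ be compact and contain an element of order greater than
two. Suppose that the simple graph $G$ is $K$-rigid.
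\begin{enumerate}
\item If $\beta\ge1$, then \eqref{eq:C} holds.
\item $G$ has at most one cyclic block.
\item If $\beta\ge2$, every pair $(A,B)\in K^2$ is conjugate in $K$ to
$(A^{-1},B^{-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each construction, unmentioned edges carry $I$ and contain a spanning tree.
For a scalar unitary connection, the permutation expansion shows that $F$
depends only on the real parts of the holonomies of simple cycles.

For (1), put $A$ on one edge of a cycle. Diagonalizing $A$ shows that $F$
depends only on the eigenvalues of $S(A)$. For (2), choose one edge in each of
two cyclic blocks. No simple cycle contains both. The assignments $(A,A)$ and
$(A,A^{-1})$ therefore give the same $F$, and they are inequivalent if
$A^2\ne I$.

For (3), the unique cyclic block has a vertex $v$ meeting at least three of its
edges. Put $A$ and $B$ on two of them, directed away from $v$. Eliminating all
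other vertices leaves a linear combination of $I,S(A),S(B),S(A^{-1}B)$. Its
coefficients and the eliminated determinant are independent of $A,B$. By
\eqref{eq:invert}, the pair $(A^{-1},B^{-1})$ gives the same $F$.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $K$ be as in Theorem~\ref{thm:main}. If $K$ satisfies \eqref{eq:C} and the
conclusion of Lemma~\ref{lem:obstruct}(3), then it is $SU(2)\subset U(2)$ or
$SO(3)\subset U(3)$.
\end{lemma}
\begin{proof}
Taking $A,B$ near $I$ shows that any two elements $X,Y$ of the Lie algebra
$\mathfrak k$ are negated by a common $\sigma\in\operatorname{Ad}K$. In
particular $\mathfrak k$ is semisimple. It is generated by two elements
\cite{Kuranishi}, so the generating pairs with $X$ regular form a dense open
set. For these pairs, $\sigma^2=1$.

Let $d$ be the dimension of the $(-1)$-eigenspace of such a $\sigma$. The map
$\operatorname{ad}X$ sends this eigenspace into the $(+1)$-eigenspace, with
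kernel of dimension at most $\rank\mathfrak k$. Hence
$2d\le\dim\mathfrak k+\rank\mathfrak k$. The conjugacy class of $\sigma$ has
dimension $d$, so the pairs negated by its members form a set of dimension at
most $3d$. There are finitely many classes of involutions, and one of those
occurring must satisfy $3d\ge2\dim\mathfrak k$. Together the inequalities give
$\dim\mathfrak k\le3\rank\mathfrak k$. Every positive root is therefore simple,
and $\mathfrak k$ is a sum of copies of $\mathfrak{su}(2)$.

By irreducibility, $\C^r$ is a tensor product of irreducible representations of
these copies, of dimensions $m_i\ge2$. Let $K_i\subset K$ be the image of the
$i$th copy of $SU(2)$. The $K_i$ commute, so the $K$-conjugates of an element
of $K_i$ are its $K_i$-conjugates.

Suppose that $m=m_i\ge4$. For each primitive $2m$th root of unity $\zeta$, the
eigenvalues of $\diag(\zeta,\zeta^{-1})$ on the $i$th tensor factor are all the
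roots of $x^m=(-1)^{m-1}$. If $m$ is even, these elements give
$\varphi(2m)/2\ge2$ conjugacy classes in $K_i=SU(2)$, where $\varphi$ is
Euler's function. If $m$ is odd, they give $\varphi(m)/2\ge2$ classes in
$K_i=SO(3)$. Both cases contradict \eqref{eq:C}.

If two of the $m_i$ are equal, moving a noncentral element from one factor to
the other also contradicts \eqref{eq:C}. The only remaining product is
$\C^2\otimes\C^3$. Take $A\in SU(2)$ and $B\in SO(3)$ of order three. Then
$A\otimes B$ and $I\otimes B$ have the same eigenvalues and are not conjugate
in $K$. So there is one factor, of dimension two or three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A tree carries one gauge class. If $\beta=1$ and \eqref{eq:C} holds, then $G$
is rigid by \eqref{eq:bouquet}. Parts (1) and (2) now follow from
Lemmas~\ref{lem:obstruct} and \ref{lem:groups}. Part (3) is
\cite[Theorem 1.1]{Cheng}. Sufficiency in (4) follows from
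Lemmas~\ref{lem:minor} and \ref{lem:gram} and Proposition~\ref{prop:three}.

For necessity in (4), let $G$ be $SO(3)$-rigid with $\beta\ge2$. It has one
cyclic block, so $G^\circ$ has no loop and no cut vertex. Suppose that
$G^\circ$ is not one of the listed graphs. If it has two parallel edges, let
$H_1$ consist of them, with ends $a,b$. Otherwise it has a separating pair
$a,b$; let $H_1$ be one component of $G^\circ-a-b$ with its edges to $a$ and
$b$. Let $H_2$ consist of the remaining edges.

If $G^\circ$ is a dipole, both parts have at least two edges. In the other
cases, a part with a vertex other than $a,b$ is connected, has a vertex of
degree at least three, and has at most two leaves. It is therefore not a tree.
Lemma~\ref{lem:twocut} gives a contradiction in every case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orth}]
The group $O(r)$ satisfies \eqref{eq:C}, so graphs with $\beta\le1$ are rigid.
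By \eqref{eq:bouquet}, connections $U\approx V$ in a common tree gauge have the
same signs $s_e=\det U_e=\det V_e$. For $r=3$, replacing $w_e$ by $s_ew_e$
shows that the $SO(3)$-connections $sU$ and $sV$ have the same $F$. For $r=2$,
the same holds for $U\oplus s$ and $V\oplus s$, and the summand $s$ can be
cancelled from an isomorphism of holonomy representations. Hence
$SO(3)$-rigidity implies $O(r)$-rigidity for $r=2,3$. The counterexamples used
in the proof of (4) apply to both groups.

For $r\ge4$, choose $A,B\in O(4)$ of determinant $-1$ in general position. Each
has simple eigenvalues $1$ and $-1$. The four corresponding eigenlines span
$\R^4$, and none of those of $A$ is perpendicular to one of those of $B$. An
orthogonal map inverting $A$ and $B$ preserves all four lines, so it is $\pm I$.
This is impossible because $A^2\ne I$. By cancellation, the pair remains
nonconjugate to $(A^{-1},B^{-1})$ after an identity block is added. Now apply
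Lemma~\ref{lem:obstruct}(3).
\end{proof}

\section{Generic rigidity in higher rank}
In this section $K=SU(r)$ or $U(r)$, with $r\ge3$. We first recover the
Hermitian matrices $S(U_e)$ from \eqref{eq:bouquet}, and then use other minors
to recover the $U_e$. The properties in Theorem~\ref{thm:generic} are
semialgebraic in $U$, so it is enough to prove them almost everywhere.

We repeatedly use the fact that
\begin{equation}\label{eq:open}
 S(K)+\R I\ \text{ contains a nonempty open set of Hermitian matrices.}
\end{equation}
To see this, take eigenvalues $e^{i\theta_j}$ with $0<\theta_j<\pi$ and
$\sum\theta_j=2\pi$. The map $(\theta,\lambda)\mapsto(2\cos\theta_j+\lambda)_j$
has invertible derivative, since $\sum1/\sin\theta_j>0$. Consequently, a proper
algebraic set of matrix tuples that is invariant under adding scalar matrices
contains $(S(A_1),\ldots,S(A_k))$ only for a null set of $(A_i)\in K^k$.

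\subsection{Matrix pencils}
Let $\mathbf X=(X_1,\ldots,X_k)$ be a tuple of complex $r\times r$ matrices.
Call it \emph{determined} if every tuple with the same $\chi$ is simultaneously
similar to $\mathbf X$ or to $\mathbf X^T$. Call it \emph{spanning} if the
linear map
\[
 \partial_{\mathbf X}\colon Y\longmapsto
 \tr\Bigl(Y\adj\bigl(tI-\sum_iw_iX_i\bigr)\Bigr)
\]
is injective. Equivalently, the $r^2$ entries of the adjugate are linearly
independent polynomials. The coefficient of $w_{k+1}$ in $\chi(\mathbf X,Y)$ is
$-\partial_{\mathbf X}Y$. Thus, for a fixed spanning tuple $\mathbf X$, the
polynomial $\chi(\mathbf X,Y)$ determines $Y$.

As in \cite{RV}, we use the theorem of Frobenius that a linear automorphism of
$\C^{r\times r}$ preserving the determinant has the form $Y\mapsto PYQ$ or
$Y\mapsto PY^TQ$.

\begin{lemma}\label{lem:extend}
Let $\mathbf X$ be spanning, and let $\mathbf X'$ be similar to neither
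$\mathbf X$ nor $\mathbf X^T$. The matrices $Y$ for which
$\chi(\mathbf X,Y)=\chi(\mathbf X',Y')$ has a solution $Y'$ lie in a proper
algebraic set that is invariant under adding scalar matrices.
\end{lemma}
\begin{proof}
The set of these $Y$ is invariant under adding scalars, and so is its Zariski
closure. Suppose that it is dense. The equations
$\partial_{\mathbf X}Y=\partial_{\mathbf X'}Y'$ show that the image of
$\partial_{\mathbf X'}$ contains that of $\partial_{\mathbf X}$, which has
dimension $r^2$. Both maps are thus injective with the same image, and
$Y'=\Lambda Y$ for the linear automorphism
$\Lambda=\partial_{\mathbf X'}^{-1}\partial_{\mathbf X}$. By density, $\Lambda$
preserves the determinant. Differentiating $\chi(\mathbf X)=\chi(\mathbf X')$
in $t$ and in $w_i$ gives $\Lambda I=I$ and $\Lambda X_i=X_i'$. The theorem of
Frobenius now contradicts the assumption on $\mathbf X'$.
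\end{proof}

\begin{lemma}\label{lem:span}
For generic $(A,B)\in K^2$, the triple $(S(A),S(B),S(A^{-1}B))$ is spanning.
\end{lemma}
\begin{proof}
By analyticity, one example suffices. Since $r\ge3$, we can choose
$A=\diag(a_j)\in SU(r)$ so that the $a_j$ have distinct real parts and distinct
imaginary parts. Put $B=A^2e^{\epsilon Y}$, where $Y$ is skew-Hermitian with
zero diagonal and nonzero off-diagonal entries. Up to $O(\epsilon^2)$, the
pencil has diagonal entries $\ell_j$ and off-diagonal entries
$-\epsilon n_{ij}$, where
\begin{align*}
 \ell_j&=t-2(w_1+w_3)\operatorname{Re}(a_j)-2w_2\operatorname{Re}(a_j^2),\\
 n_{ij}&=Y_{ij}(a_i-\overline a_j)\bigl((a_i+\overline a_j)w_2+w_3\bigr).
\end{align*}
Divide the off-diagonal entries of the adjugate by $\epsilon$ and let
$\epsilon\to0$. The entries tend to $\prod_{k\ne j}\ell_k$ and
$n_{ij}\prod_{k\ne i,j}\ell_k$. It remains to show that these are independent.

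Any three $\ell_j$ are independent, by a Vandermonde determinant. On the plane
$\ell_i=\ell_j=0$, the variables $w_2,w_3$ are coordinates and $n_{ij},n_{ji}$
are independent. Restricting a linear relation to this plane leaves only its
$(i,j)$ and $(j,i)$ terms, so both coefficients vanish. Restriction to
$\ell_j=0$ then removes the $j$th diagonal coefficient.
\end{proof}

\begin{proposition}\label{prop:pencil}
If $k\ge4$, or if $k=3$ and $r\ge4$, then every $k$-tuple outside a proper
algebraic set is determined.
\end{proposition}
\begin{proof}
The set of determined tuples is constructible. By \cite{RV}, a general triple
shares its polynomial $\chi$ with only finitely many similarity classes. It is
also spanning, by Lemma~\ref{lem:span}. Apply Lemma~\ref{lem:extend} to each
class other than those of $\mathbf X$ and $\mathbf X^T$. For general $Y$, any
quadruple with polynomial $\chi(\mathbf X,Y)$ then takes the form
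$(\mathbf X,Y')$ after similarity and possibly transposition. The spanning
property gives $Y'=Y$. It determines any further matrices as well, which
settles $k\ge4$.

Let $k=3$ and $r\ge4$. For $\mathbf X$ outside a countable union of proper
algebraic sets, the surface $\Sigma=\{\chi(\mathbf X)=0\}\subset\mathbb P^3$ is
smooth with Picard group $\mathbb Z^2$. This is a consequence of a theorem of
Lopez \cite[Corollary II.3.8]{Lopez}; see \cite[Corollary 1]{LLV}. Any pencil
with determinant $\chi(\mathbf X)$ has corank one along $\Sigma$, by
smoothness. It therefore defines a resolution
\[
 0\longrightarrow\mathcal O_{\mathbb P^3}(-1)^r\longrightarrow
 \mathcal O_{\mathbb P^3}^r\longrightarrow\mathcal L\longrightarrow0
\]
of a line bundle on $\Sigma$ \cite{Beauville}. The resolution fixes the Hilbert
polynomial of $\mathcal L$. By Riemann--Roch, it fixes $\mathcal L\cdot H$ and
$\mathcal L^2$, where $H$ is the hyperplane class. By the Hodge index theorem,
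the component of $\mathcal L$ orthogonal to $H$ is then fixed up to sign. There
are thus at most two possible bundles. An isomorphism of bundles lifts to the
resolutions, and it gives a similarity because the coefficient of $t$ is $I$.
For general $\mathbf X$, the tuples $\mathbf X$ and $\mathbf X^T$ are not
similar, so they account for both bundles. Constructibility replaces the
countable union by one proper algebraic set.
\end{proof}

\subsection{Eigenvalue choices and the classification}
\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{lem:minor}, we work on $G^\circ$. Fix a tree gauge, in which the
chord transports are independent Haar variables.

Call $A'\in K$ a \emph{flip} of $A$ if $S(A')=S(A)$. For generic $A$, the
matrix $S(A)$ has simple spectrum. A flip then keeps the eigenvectors of $A$
and inverts some of its eigenvalues. There are $2^r$ flips in $U(r)$. In
$SU(r)$ the inverted eigenvalues must have product $\pm1$, so generically the
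only flips are $A$ and $A^{-1}$.

\emph{Classes that always occur.}
We may replace the transport on each loop by any flip without changing $F_U$.
On a dipole we may invert all chords, by \eqref{eq:dipole}. We may also take
the complex conjugate of any of these connections. Generically the resulting
classes are distinct. To see this, diagonalize one $S(U_e)$ and let $X$ be a
second one. By \eqref{eq:open}, generically the off-diagonal entries of $X$ are
nonzero and $X_{12}X_{23}X_{31}\notin\R$. The tuple $(S(U_e))$ then commutes
only with scalars and is not unitarily similar to its complex conjugate. For
every $\beta\ge2$, the fiber thus has at least the stated number of classes.
This proves necessity in the first assertion.

\emph{Recovering the Hermitian parts.}
Let $V\approx U$, with $\beta\ge3$ and $(r,\beta)\ne(3,3)$. Being determined is
unaffected by adding scalar matrices. By Proposition~\ref{prop:pencil} and
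\eqref{eq:open}, the tuple $(S(U_e))$ is generically determined. Similar
Hermitian tuples are similar by an element of $SU(r)$. By \eqref{eq:bouquet},
after a gauge and possibly replacing $V$ by $\overline V$, we may assume that
\begin{equation}\label{eq:flip}
 V_e\text{ is a flip of }U_e\text{ for every chord }e.
\end{equation}

\emph{Removing the flips.}
For a tree edge $d$, let $\delta(d)$ be the set of chords whose fundamental
cycles contain $d$. Contracting the other tree edges makes these chords
parallel to $d$ and turns the remaining chords into loops.

Let two chords in $\delta(d)$ carry $A,B$, directed in the same way. Write
$e^{i\alpha_j},e^{i\gamma_k}$ for their eigenvalues and $u_j,v_k$ for unit
eigenvectors. Suppose that $V$ multiplies the angles by signs
$\epsilon_j,\eta_k$. The spectra determine $\tr S(A^{-1}B)$, so
\[
 \sum_{j,k}(1-\epsilon_j\eta_k)\sin\alpha_j\sin\gamma_k\,
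 |\langle u_j,v_k\rangle|^2=0.
\]
Unless all the signs agree, this is a nontrivial analytic condition. For
$U(r)$, the products of sines are linearly independent. For $SU(r)$, each
family of signs is constant, and we can test at $A=B$. Thus generically $V$
keeps both chords or inverts both. Any two fundamental cycles in a block are
joined by a chain of fundamental cycles in which consecutive members share an
edge. In a block of cycle rank at least two, $V$ therefore keeps all chords or
inverts all chords. This completes the count for a dipole.

Suppose that $G^\circ$ is not a dipole. Then each such block has a tree edge
$d$ with $2\le|\delta(d)|<\beta$. This is clear if there is another cyclic
block. Otherwise $G^\circ$ is loopless with at least three vertices, and every
leaf of the tree meets at least two chords. If every leaf met all chords, the
tree would be a path whose inner vertices have degree two in $G^\circ$. This is
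impossible, so some leaf edge serves as $d$.

Take chords $A,B$ in $\delta(d)$ and $C$ outside it, with $A,B$ directed away
from the side containing $C$. If $V$ inverts $A$ and $B$, then
\eqref{eq:thetaloop} and \eqref{eq:flip} give
\[
 \tr\bigl(\bigl(S(A^{-1}B)-S(AB^{-1})\bigr)S(C)\bigr)=0.
\]
Since $S(AB^{-1})=AS(A^{-1}B)A^{-1}$, the difference is traceless. It is
generically nonzero, because $A$ and $A^{-1}B$ are independent. By
\eqref{eq:open}, the equation fails for almost every $C$. So $V=U$ on the block.

Next consider a block that is a cycle but not a loop. Let its chord carry $A$
for $U$ and $A'$ for $V$, and let $d$ be one of its tree edges. Since $G^\circ$
has minimum degree three, a subgraph containing a cycle is attached at every
vertex of the block. After the other tree edges are contracted, there are
therefore loops $C$ and $D$ at the tail and head of $A$. Delete $d$ and
contract the chord. By \eqref{eq:bouquet} and \eqref{eq:flip},
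\[
 \tr\bigl(S(C)A^{-1}S(D)A\bigr)=\tr\bigl(S(C)A'^{-1}S(D)A'\bigr).
\]
Fix $A$ and one of its finitely many flips $A'$. If this equation holds for a
set of pairs $(C,D)$ of positive measure, it holds for all pairs. By
\eqref{eq:open}, $A'A^{-1}$ is then scalar. For generic $A$, this forces
$A'=A$. Thus $V$ differs from $U$ only on loops, which completes the count.

\emph{The remaining case of the first assertion.}
A loopless reduced graph that is not a dipole has at least three vertices, so
$\beta\ge3$. Only $r=\beta=3$ remains, and it suffices to establish
\eqref{eq:flip}. An end block of $G^\circ$ has cycle rank at least two. The
edge $d$ chosen above gives a contraction to a dipole $I,A,B$ with one loop
$C$.

At $t=0$, formula \eqref{eq:dipole} determines $q\overline q$, where
$q=\det(w_0I+w_1A+w_2B)$ is monic in $w_0$. Unique factorization leaves finitely
many possibilities for $q$. Its coefficients give $\det A$, $\det B$ and the
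traces of $A,B,AB,A^{-1}B$. By unitarity, they also give the traces of the four
inverses. Divide $A,B$ by cube roots of their determinants. For determinant-one
$3\times3$ matrices, these eight traces leave at most two conjugacy classes of
completely reducible pairs \cite{Lawton}. The restriction of $V$ to the dipole
therefore lies in a finite list of classes depending only on $(A,B)$.

For generic $(A,B)$, the triple $(S(A),S(B),S(A^{-1}B))$ is spanning. Apply
Lemma~\ref{lem:extend} to the triples coming from the finite list, and use
\eqref{eq:thetaloop} and \eqref{eq:open}. For almost every $C$, the triple of
$V$ equals that of $U$ after a gauge and possibly complex conjugation. The
spanning property then recovers $S(C)$. This is \eqref{eq:flip}.
\end{proof}

\begin{remark}
Genericity cannot be dropped from Theorem~\ref{thm:generic} on any graph with
$\beta\ge2$. For generic $A,B$, the constructions in
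Lemma~\ref{lem:obstruct}(2) and (3) give a connection $V\approx U$ that is
equivalent to neither $U$ nor $\overline U$.
\end{remark}

\section{Further questions}
Theorem~\ref{thm:main} separates its first two families by the condition
\eqref{eq:C}. This is easy to decide for the classical groups in their standard
representations, but we have not listed all irreducible groups that satisfy it.
Irreducibility was used only when $\mathfrak k$ is a sum of copies of
$\mathfrak{su}(2)$. The reducible representations of such groups are the only
connected cases left open.

The criterion in Theorem~\ref{thm:generic} covers every graph with $\beta\ge2$.
The size of the nonrigid generic fibers is not determined here when $\beta=2$
or $r=\beta=3$. In particular, we do not know whether the dipole with three
edges has exactly four generic classes in every rank $r\ge3$. A generic
classification for the orthogonal and symplectic groups would require a
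substitute for Proposition~\ref{prop:pencil}.

\end{document}
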